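# A symmetric bipodal phase in the lower tail of dense random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the lower tail variational problem for triangles in $G(n,p)$ for every sufficiently small fixed $p$. The optimal graphon is constant above a single threshold and symmetric bipodal below it, and the transition is first order. For all $p\le 0.98$ we find the optimal graphon on explicit regions on both sides of the threshold. For sufficiently long odd cycles we solve the problem at any fixed $p<1$, and also in the sparse limit.

## 1. Introduction and Results

### 1.1. Results

We study the dense random graph $G(n,p)$ conditioned to have too few triangles, or too few cycles of some other odd length $\ell$. The graph can comply by losing edges uniformly or by becoming nearly bipartite. We show that, in a range of cases, these are the only two phases, and we locate the transition between them.

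A graphon is a symmetric measurable function $g:[0,1]^2\to[0,1]$. Here it stands for the edge probabilities $p\,g(x,y)$. With $x_{\ell+1}=x_1$, let
$$\tau(g)=\int\prod_{i=1}^{\ell}g(x_i,x_{i+1})\,dx_1\cdots dx_\ell,\qquad I(g)=\iint h_p(g(x,y))\,dx\,dy,$$
where
$$h_p(u)=u\ln u+\frac{1-pu}{p}\ln\frac{1-pu}{1-p},\qquad h_0(u)=u\ln u-u+1 .$$
The *lower tail problem at level* $r\in(0,1)$ is
$$\Phi_p(r)=\min\{I(g):\tau(g)\le r^\ell\}.\tag{1}$$

Fix $p\in(0,1)$. By the theorem of Chatterjee and Varadhan [CV] (see [Z] for this form), the $\ell$-cycle density of $G(n,p)$ is at most $(rp)^\ell$ with probability
$$\exp\Big(-\tfrac12pn^2\big(\Phi_p(r)+o(1)\big)\Big).\tag{2}$$
Given this event, the graph is with high probability close in cut distance to $p$ times a minimizer of (1). Uniqueness of minimizers is always meant up to relabeling $[0,1]$.

Let $B_{a,b}$ equal $a$ when $x$ and $y$ lie in the same half of $[0,1]$, and $b$ otherwise. When $a<b$ we call it *symmetric bipodal*. We say that the problem *has two phases* if there is an $r_c\in(0,1)$ with the following properties.

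1. For $r>r_c$ the unique minimizer is the constant $r$.
2. For $r<r_c$ the minimizer is unique and symmetric bipodal.
3. At $r_c$ there are exactly two minimizers, one of each kind.
4. $\Phi_p$ is real analytic except at $r_c$, where its derivative jumps.

Our first result concerns triangles.

**Theorem 1.** *Let $\ell=3$. There is a $p_0>0$ such that the problem has two phases for every $0<p\le p_0$.*

The second result is explicit and does not require $p$ to be small. Put
$$X(u)=-h_p'(u)=\ln\frac{1-pu}{(1-p)u}.$$
The constants $r_*=0.2096\ldots$ and $\kappa_*=0.0200\ldots$ are defined in Section 2.

**Theorem 2.** *Let $\ell=3$ and $0<p\le0.98$.*

*(a) Let $b_1\in(0,1)$ solve $X(b_1)=\frac{2\kappa_*}{1+\kappa_*^2}X(\kappa_*b_1)$, and let $r_1(p)=b_1\big((\kappa_*^3+3\kappa_*)/4\big)^{1/3}$. For $0<r\le r_1(p)$ the minimizer is unique and symmetric bipodal.*

*(b) The constant $r$ is the unique minimizer whenever $q=pr\le\frac12$ and*
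$$X(r)\le\frac{(1-2q)\ln(1/r_*)+2q}{(1-q)^2}.\tag{3}$$

For $G(n,\frac12)$, part (a) covers $r\le0.223$ and part (b) covers $r\ge0.266$. At $r=0.252$ the graphon $B_{0.029,\,0.856}$ beats the constant. Symmetry breaking therefore begins between $0.252$ and $0.266$. The previous upper bound was about $0.487$ [Z].

For long cycles we can treat any fixed $p$.

**Theorem 3.** *For each $p_1<1$ there is an $\ell_0$ such that the problem has two phases for all odd $\ell\ge\ell_0$ and all $0\le p\le p_1$. As $\ell\to\infty$ with $p$ fixed, $r_c$ tends to the solution $\bar r$ of $h_p(\bar r)=\frac12h_p(0)$.*

**Corollary 4.** *In the setting of Theorem 1 or Theorem 3, for every $r\in(0,1)$,*
$$\Phi_p(r)=\min\Big\{\frac{h_p(a)+h_p(b)}2:\ 0\le a\le b\le1,\ \Big(\frac{a+b}2\Big)^\ell-\Big(\frac{b-a}2\Big)^\ell\le r^\ell\Big\}.$$

These results do not settle the triangle problem for every $p$. The constant $p_0$ is not explicit, and for larger $p$ the window between the two parts of Theorem 2 remains open.

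### 1.2. Background

For the upper tail of regular subgraphs, Lubetzky and Zhao [LZ] used a tangent line argument to determine exactly when the constant graphon is optimal. Lim, Im, Kim, Nam and Yang [LIKNY] recently proved that the optimizers are bipodal near that boundary.

Zhao [Z] studied the lower tail. He showed that the constant is optimal above one curve in the parameter plane, and that a graphon $B_{a,b}$ beats it below a second curve. He left the region between the curves open, and did not identify the minimizers below the second one.

Recent progress has been on the limit $p=0$. By work of Kozma and Samotij [KS] and Chin [Ch], this case governs $G(n,p)$ when $n^{-(\ell-2)/(\ell-1)}\ll p\ll1$. Chin proved that it has a single first order threshold for symmetry breaking, for every nonbipartite subgraph. Huang and Li [HL] found the threshold and the minimizers for triangles, building on a computer-assisted result of Kwan and Pham [KP]. They point out that the problem for fixed $p$ is still open. Their theorem is an input to Theorems 1 and 2. Theorem 3 does not depend on it.

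Our method comes from the work of Neeman, Radin and Sadun [NRS] on graphs with prescribed edge and triangle densities, which extends [RS1]. They use the spectrum to turn a shortage of triangles into a lower bound on the variance of the graphon, and then bound the entropy in terms of the variance. Where this is nearly sharp, they obtain the exact optimizer from pointwise estimates and a comparison of quadratic costs and benefits.

Their entropy bound is sharp only at edge density $\frac12$, far from the densities that arise here. To get around this we bound $h_p$ below by a positive combination of a quadratic and of $h_0$, with contact at both values of $B_{a,b}$. The spectral argument controls the first part, and the Huang–Li theorem controls the second.

## 2. Definitions and Notation

We write $h=h_p$, and note that $h''(u)=1/(u(1-pu))\ge1/u\ge1$. The inverse function of $X$ is
$$E(z)=\frac1{p+(1-p)e^z},$$
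and $|E'|\le E$. We also put
$$L(g)=\iint g\,X(g),\qquad \phi(u)=h(u)+\tfrac12uX(u),$$
where $uX(u)$ is extended continuously by $0$ at $u=0$.

We view $g$ as an integral operator, and write $g^{[k]}$ for the kernel of its $k$-th power. The *rows* of $g$ are the functions $g_x=g(x,\cdot)$. The mean of $g$ is $\bar g$, and $v(g)=\|g-\bar g\|_2$. Null sets are ignored.

Graphon space is compact in the cut distance, $\tau$ is continuous on it, and $I$ is lower semicontinuous [CV, Lov]. In particular minimizers exist. Convergence of graphons in cut norm implies convergence in operator norm.

The result that we need from the sparse theory is the following.

**Theorem 5** (Theorem 1.3 of [HL]). *Let $\ell=3$ and $p=0$. There is a number $r_*=0.2096\ldots$ such that the unique minimizer is the constant $r$ for $r>r_*$, and is a graphon $B_{a_r,b_r}$ with $0<a_r<r<b_r<1$ for $r<r_*$. At $r_*$ the minimizers are exactly the constant and $B_*=B_{a_*,b_*}$, where $a_*=0.01703\ldots$ and $b_*=0.8493\ldots$.*

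We set $\kappa_*=a_*/b_*$.

The next lemma gives the variational equations. Its second half is a version of the principle in [RS2] that every row of an optimal graphon has maximal "worth".

**Lemma 6.** *The function $\Phi_p$ is continuous on $(0,1)$. Let $g$ be a minimizer at level $r$, and put $\mu=L(g)/r^\ell$. Then $\tau(g)=r^\ell$, $\mu>0$, and*
$$X(g)=\mu\,g^{[\ell-1]}.\tag{4}$$
*Moreover, almost every row minimizes*
$$F(f)=\int h(f)+\frac\mu2\langle f,g^{[\ell-2]}f\rangle$$
*over measurable $f:[0,1]\to[0,1]$, and*
$$F(g_x)=\int\phi(g_x)=I(g)+\tfrac12L(g).\tag{5}$$

*Proof.* Moving $g$ towards $1$ lowers $I$, so the constraint is active. Within this proof, extend $h$ by zero to $[1,\infty)$. Truncation at $1$ then preserves $I$ and does not increase $\tau$, so we may compare $g$ with any bounded nonnegative kernel. Multiplying minimizers by constants near $1$ proves the continuity of $\Phi_p$.

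Let $g_\epsilon$ be graphons with $\tau(g_\epsilon)=\tau(g)+O(\epsilon)$ and $L(g_\epsilon)\to L(g)$. Multiplication by $c=(\tau(g)/\tau(g_\epsilon))^{1/\ell}$ restores the constraint, and changes $I(g_\epsilon)$ by $(1-c)L(g)+o(\epsilon)$. Hence
$$I(g_\epsilon)-I(g)+\frac\mu\ell\big(\tau(g_\epsilon)-\tau(g)\big)\ge-o(\epsilon).\tag{6}$$

First take $g_\epsilon=g+\epsilon(g'-g)$, where $g'=E(\mu g^{[\ell-1]})$. Monotone convergence of the difference quotients gives
$$\iint\big(X(g')-X(g)\big)(g'-g)\ge0.$$
Since $X$ is strictly decreasing, $g'=g$. This is (4), and $\mu>0$ because $g\not\equiv1$.

Next obtain $g_\epsilon$ by shrinking $g$ onto $[0,1-\epsilon]^2$ and giving the new vertices the row $f$. Then (6) yields $F(f)\ge I(g)+\frac12L(g)$. By (4) we have $F(g_x)=\int\phi(g_x)$, whose average over $x$ is exactly this lower bound. $\square$

We now solve (4) among symmetric bipodal graphons. Write
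$$d=\frac{a+b}2,\qquad s=\frac{b-a}2,\qquad \kappa=\frac ab.$$
The nonzero eigenvalues of $B_{a,b}$ are $d$ and $-s$. So (4) holds for some $\mu$ exactly when
$$X(b)=\rho\,X(\kappa b),\qquad \rho=\frac{d^{\ell-1}-s^{\ell-1}}{d^{\ell-1}+s^{\ell-1}}=\tanh\big((\ell-1)\operatorname{artanh}\kappa\big).\tag{7}$$

**Lemma 7.** *For each $\kappa\in(0,1)$, equation (7) has a unique solution $b\in(0,1)$, which is analytic in $(\kappa,p)$. Let $B(\kappa)=B_{\kappa b,b}$ and $R(\kappa)=\tau(B(\kappa))^{1/\ell}$. Then $R(0+)=0$. Also $R'(\kappa)>0$ whenever $(\ell-1)\kappa<1$ and*
$$\frac{\ell(\ell-1)\kappa}{(1-(\ell-1)\kappa)^2}\,\ln\frac1{(1-p)\kappa}<1.\tag{8}$$

*Proof.* The function $X(b)-\rho X(\kappa b)$ is negative at $b=1$, and its derivative with respect to $\ln b$ is at most $-(1-\rho)$. This gives existence, uniqueness and analyticity.

The function $\rho(\kappa)$ is concave and vanishes at $0$, so $\kappa\rho'\le\rho\le(\ell-1)\kappa$. Also $X(\kappa b)-X(b)\le\ln\frac1{(1-p)\kappa}$. Differentiating (7) and using these facts, we find
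$$-\frac{d\ln b}{d\ln\kappa}\le\frac{X(b)}{1-\rho}\le\frac{\rho}{(1-\rho)^2}\ln\frac1{(1-p)\kappa}.$$
Finally,
$$R^\ell=(b/2)^\ell\big[(1+\kappa)^\ell-(1-\kappa)^\ell\big].$$
The bracket is an odd polynomial with nonnegative coefficients, so its logarithm has derivative at least $1$ with respect to $\ln\kappa$. The remaining claims follow. $\square$

Condition (8) holds for $\kappa\le0.021$ if $\ell=3$ and $p\le\frac12$. It holds for $\kappa\le\ell^{-3}$ if $p\le p_1$ and $\ell$ is large. Theorems 1 and 3 will follow from this statement:

**Proposition 8.** *(a) If $\ell=3$ and $p>0$ is small enough, every nonconstant minimizer is $B(\kappa)$ for some $\kappa\le0.021$.*

*(b) If $p\le p_1<1$ and the odd number $\ell$ is large enough in terms of $p_1$, every nonconstant minimizer is $B(\kappa)$ for some $\kappa\le\ell^{-3}$.*

The argument has the following stages.

- Section 3 proves lower bounds on $I$ that hold for all graphons. They give Theorem 2, and show that any remaining case of Proposition 8(a) is $L^2$-close to $B_*$.
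- Section 4 turns this into uniform closeness.
- Section 5 shows that the remaining errors vanish.
- Section 6 carries out the same three stages for long cycles.
- Section 7 deduces Theorems 1 and 3.

## 3. A priori estimates

We start with the spectral bound, which for triangles is the one used in [RS1, NRS].

**Lemma 9.** *Every graphon satisfies $\tau(g)\ge\bar g^{\,\ell}-v^\ell$, where $v=v(g)$. If equality holds and $v>0$, then $g(x,y)=\bar g-v\,w(x)w(y)$ with $\int w=0$ and $\int w^2=1$.*

*Proof.* We have $\tau(g)=\sum_j\lambda_j^\ell$ and $\sum_j\lambda_j^2=\bar g^2+v^2$. The top eigenvalue is at least $\bar g$. The squares of the others therefore sum to at most $v^2$, and their $\ell$-th powers sum to at least $-v^\ell$. Equality requires the constant function to be a top eigenfunction and $-v$ to be the only other nonzero eigenvalue. $\square$

It follows that a minimizer cannot be nearly constant without being constant.

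**Corollary 10.** *A nonconstant minimizer at level $r$ satisfies*
$$\bar g-r\ge\frac{v^2}{2X(r)},\qquad v^{\ell-2}\ge\frac{\ell\,r^{\ell-1}}{2X(r)}.$$

*Proof.* Since $h''\ge1$, we have $0\ge I(g)-h(r)\ge\frac12v^2-X(r)(\bar g-r)$. By Lemma 9, $\ell r^{\ell-1}(\bar g-r)\le\bar g^{\,\ell}-r^\ell\le v^\ell$. $\square$

From here through Section 5 we take $\ell=3$. Fix $B=B_{a,b}$ with $0<a/b\le\kappa_*$, and write $\tau(B)=d^3-s^3=r^3$. Call a function $\chi$ *adapted* to $B$ if $\chi'(b)=\rho\,\chi'(a)$ and
$$\iint\chi(g)\ge\iint\chi(B)\quad\text{for every graphon $g$ with }\tau(g)\le r^3.\tag{9}$$
We exhibit two adapted functions.

**Lemma 11.** *The function $\chi_1(u)=(u-c)^2$, with $c=d+d^2/s$, is adapted to $B$. Equality in (9) forces $g(x,y)=d-s\,w(x)w(y)$ with $\int w=0$.*

*Proof.* We have $(c-b)/(c-a)=(d^2-s^2)/(d^2+s^2)=\rho$. By Lemma 9, $\iint\chi_1(g)\ge z(\bar g)$, where
$$z(x)=(c-x)^2+\max(x^3-r^3,0)^{2/3}.$$
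Here $z(d)=d^4/s^2+s^2=\iint\chi_1(B)$ and $z'(d)=0$.

Since $s/d\ge0.96$, we have $r<d/2$. Hence for $x\le r$,
$$z(x)\ge z(r)=\Big(\frac{d^2}s+d-r\Big)^2>\frac{d^4}{s^2}+\frac{d^3}s\ge z(d).$$
For $x>r$,
$$z'''(x)=4r^3(r^3+x^3)(x^3-r^3)^{-7/3}>0.$$
So the divided difference $(z(x)-z(d))/(x-d)^2$ is increasing on $[r,\infty)$. It is positive at $x=r$, and therefore $z$ has its unique minimum at $d$.

Equality in (9) now forces $\bar g=d$, $v(g)=s$, and equality in Lemma 9. $\square$

**Lemma 12.** *There is a function $\chi_2$ adapted to $B$ such that $\chi_2-h_0$ is affine.*

*Proof.* Consider the nonconstant minimizers $B_{a_t,b_t}$ of Theorem 5, for levels $0<t\le r_*$. A limit of these at a positive level is a minimizer, and it is nonconstant by Corollary 10. Uniqueness then shows that $a_t/b_t$ is continuous on $(0,r_*]$.

As $t\to0$ we have $a_t\to0$. Since $I(B_{a_t,b_t})\le I(B_{0,1})=\frac12$, we also have $b_t\to1$. Thus every ratio in $(0,\kappa_*]$ occurs, and there is a $\beta>0$ such that $B/\beta$ is a minimizer for $p=0$.

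Put $\chi_2(u)=\beta h_0(u/\beta)$, with $h_0$ given by its formula on $[0,\infty)$. The condition on derivatives is (7) for $B/\beta$. For (9), compare $B/\beta$ with the graphon $\min(g/\beta,1)$ and use $h_0\ge0=h_0(1)$. $\square$

*Proof of Theorem 2(a).* Since $r_1(p)=R(\kappa_*)$, each $r\le r_1(p)$ equals $R(\kappa)$ for some $\kappa\le\kappa_*$. Let $B=B(\kappa)=B_{a,b}$. Then $a+b\le1+\kappa_*<1/p$.

For $\theta>0$ consider
$$K=h_p-(1-\theta)h_0,\qquad K'''(u)=\frac1{(1/p-u)^2}-\frac\theta{u^2}.\tag{10}$$
Both $K''$ and $K''''$ are positive. Choose $\theta$ so that
$$\int_a^b(u-a)(b-u)K'''(u)\,du=0.\tag{11}$$
The weight in (11) is invariant under $u\mapsto a+b-u$, and $1/p-u\ge a+b-u$. Hence $0<\theta\le1$.

Let $Q$ be the polynomial of degree at most three that agrees with $K$ to first order at $a$ and at $b$. Its cubic coefficient is $(b-a)^{-3}$ times the integral in (11), so $Q$ is quadratic. Its leading coefficient $\lambda$ is positive, because $K'(b)>K'(a)$. Since $K''''>0$, the remainder formula for Hermite interpolation gives $K\ge Q$ on $[0,1]$, with equality only at $a$ and $b$.

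Thus for some constants $\alpha$ and $\gamma$,
$$h_p(u)\ge\lambda\chi_1(u)+(1-\theta)\chi_2(u)+\alpha u+\gamma,\tag{12}$$
and the two sides are tangent at $a$ and $b$. Each of $h_p$, $\chi_1$ and $\chi_2$ satisfies $\chi'(b)=\rho\chi'(a)$. As $\rho\ne1$, this forces $\alpha=0$.

Integrating (12) now gives $I(g)\ge I(B)$ whenever $\tau(g)\le r^3$. If equality holds, then $g$ takes only the values $d\pm s$, and $g=d-s\,w(x)w(y)$ with $\int w=0$. So $|w|=1$, and $g$ is a relabeling of $B$. $\square$

*Proof of Theorem 2(b).* Let $g\not\equiv r$ satisfy $\tau(g)\le r^3$. If $\bar g\le r$, then $I(g)>h(r)$ by strict convexity. So write $\bar g=r(1+y)$ with $y>0$.

By Lemma 9,
$$\iint(g-r)^2\ge r^2\big[y^2+(3y+3y^2+y^3)^{2/3}\big]\ge4r^2y=4r(\bar g-r).\tag{13}$$
The second inequality follows from
$$(3+3y+y^2)^2-y(4-y)^3=(59y^2-46y+9)+2y^2(y-1)(y-2)>0.$$
Indeed, the quadratic has negative discriminant. The last term is negative only for $1<y<2$, where it is at least $-2$ and the quadratic is at least $22$.

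Theorem 5 at level $r_*$, applied to $\min(r_*g/r,1)$, gives $\iint h_0(r_*g/r)\ge h_0(r_*)$. Equivalently,
$$\iint\Big(g\ln\frac gr-g+r\Big)\ge\ln(1/r_*)\,(\bar g-r).\tag{14}$$

Now take $\theta=q^2/(1-q)^2$ in (10). Then $K'''(r)=0$ and $K''(r)=p/(1-q)^2$. For $u\ne r$, Taylor's theorem gives
$$h(u)-h(r)+X(r)(u-r)>\frac{1-2q}{(1-q)^2}\Big(u\ln\frac ur-u+r\Big)+\frac{p\,(u-r)^2}{2(1-q)^2}.$$
Integrate this, and apply (13), (14) and (3). The result is $I(g)>h(r)$. $\square$

Suppose now that Proposition 8(a) fails. Then there is a sequence of nonconstant minimizers $g$, with $p\to0$, none of which has the stated form. Through Section 5, all limits refer to this sequence, and we pass to subsequences freely.

**Corollary 13.** *After relabeling, $\|g-B_*\|_2\to0$.*

*Proof.* The proof of Theorem 2(a) shows that $r>r_1(p)$, and $r_1(p)\to r_*$ by Lemma 7. Also (3) must fail, which gives $\limsup r\le r_*$. So $r\to r_*$.

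Let $g_0$ be a cut norm limit of relabelings of $g$. Since $h_p\to h_0$ uniformly and $I(g)\le h_p(r)$, the limit $g_0$ is a minimizer for $p=0$ at level $r_*$. It is not the constant, by Corollary 10. So we may take $g_0=B_*$. Finally,
$$\tfrac12\|g-B_*\|_2^2\le\iint\big[h_0(g)-h_0(B_*)-h_0'(B_*)(g-B_*)\big]\to0,$$
because $h_0'(B_*)$ is a step function. $\square$

## 4. Pointwise estimates

Corollary 13 leaves room for a small set of vertices that behave differently from the rest. We exclude this using the optimality of each row.

In this section $d$ and $s$ refer to $B_*$. By Corollary 13, the multiplier $\mu$ tends to
$$\mu_*=\frac{\ln(1/b_*)}{a_*b_*}<11.4.$$
Likewise $F$ converges uniformly to $F_*(f)=\int h_0(f)+\frac12\mu_*\langle f,B_*f\rangle$.

**Lemma 14.** *Suppose that a minimizer of $F_*$ takes values $x,y\in(0,1)$ on the two halves of $[0,1]$. Then $\{x,y\}=\{a_*,b_*\}$.*

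*Proof.* Put $m=1/(\mu_*s)$. The difference and the sum of the two stationarity equations give
$$y-x=m\ln(y/x),\qquad -\ln\sqrt{xy}=\mu_*d\,\frac{x+y}2.$$
The pair $(a_*,b_*)$ solves these, by (4).

Suppose $x<y$, and write $y/x=e^{2z}$. The first equation gives
$$\sqrt{xy}=\frac{mz}{\sinh z},\qquad \frac{x+y}2=mz\coth z.$$
The second then becomes
$$\ln\frac1m=k(z),\qquad\text{where}\quad k(z)=\frac ds\,z\coth z+\ln\frac z{\sinh z}.$$
Since $d>s$ and $z\coth z$ is increasing, $k'(z)\ge1/z-z/\sinh^2z>0$. So there is only one solution with $x<y$. Its existence also shows that $\ln(1/m)>k(0+)=d/s$.

Suppose instead that $x=y$. The second variation in the direction $(1,-1)$ must be nonnegative, which gives $x\le m$. But then $\ln(1/m)\le\ln(1/x)=\mu_*d\,x\le d/s$, a contradiction. $\square$

**Proposition 15.** *There is a partition $[0,1]=V_1\cup V_2$, with $|V_i|\to\frac12$, such that uniformly $g\to a_*$ on $V_1^2\cup V_2^2$ and $g\to b_*$ on $V_1\times V_2$.*

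*Proof.* Choose any row $f$ of each graphon in the sequence. Pass to a subsequence on which the averages of $f$ over the two halves of $[0,1]$ converge. By Corollary 13, the image $gf$ of $f$ under the operator $g$ converges in $L^2$ to a function that is constant on each half. By (4), so does $f=E(\mu\,gf)$.

The limit $f_0$ satisfies $f_0=\exp(-\mu_*B_*f_0)$, so its values lie in $(0,1)$. It minimizes $F_*$ by Lemma 6. Lemma 14 shows that it is a row of $B_*$.

Consequently, uniformly in $x$, the row $g_x$ is within $o(1)$ in $L^2$ of one of the two rows of $B_*$. Let $V_1$ and $V_2$ be the corresponding sets of vertices. By Corollary 13 they differ from the two halves by sets of measure $o(1)$. The uniform convergence follows from $g(x,y)=E(\mu\langle g_x,g_y\rangle)$. $\square$

## 5. Costs and benefits

The graphon $g$ could still fail to be symmetric bipodal in two ways. Its rows could vary within a class, or the two classes could differ from each other.

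Let $f$ and $f'$ be rows of two vertices in $V_1$, and put $\xi=f-f'$. By (4),
$$\int\xi\,\big(X(f')-X(f)\big)=-\mu\langle\xi,g\xi\rangle.\tag{15}$$
The left side is the entropy cost of the difference, and the right side is its benefit in triangles.

Let $A_i$ be the norm of $\xi$ in $L^2(V_i)$. By Proposition 15, the cost is at least
$$(1-o(1))\Big(\frac{A_1^2}{a_*}+\frac{A_2^2}{b_*}\Big).$$
By Proposition 15 and the Cauchy–Schwarz inequality, the benefit is at most
$$\mu_*b_*A_1A_2+o(A_1^2+A_2^2).$$
Now $\mu_*b_*<10$, while $2/\sqrt{a_*b_*}>16$. So (15) forces $\xi=0$. The same argument applies to $V_2$.

Thus $g$ takes a single value $a_i$ on each $V_i^2$ and a single value $b$ on $V_1\times V_2$. Put $\gamma=|V_1|-|V_2|$. Subtracting the equations (4) on the two diagonal blocks gives
$$X(a_2)-X(a_1)+\frac\mu2(a_1^2-a_2^2)=\mu\gamma\Big(b^2-\frac{a_1^2+a_2^2}2\Big).$$
Both $X(a_2)-X(a_1)$ and $a_1^2-a_2^2$ have the sign of $a_1-a_2$. Since $|X'(u)|\ge1/u$ and $\mu_*a_*b_*^2=b_*\ln(1/b_*)<0.14$, we eventually have
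$$|a_1-a_2|\le0.15\,|\gamma|.\tag{16}$$

On the other hand, (5) says that $\int\phi(g_x)$ is the same in both classes. That is,
$$\gamma\Big(\frac{\phi(a_1)+\phi(a_2)}2-\phi(b)\Big)=\frac{\phi(a_2)-\phi(a_1)}2.\tag{17}$$
At $p=0$ we have $\phi(u)=1-u+\frac12u\ln u$, so that $\phi(a_*)-\phi(b_*)>0.86$ and $|\phi'(a_*)|<2.6$. Hence eventually
$$0.86\,|\gamma|\le1.3\,|a_1-a_2|.$$
Together with (16), this gives $\gamma=0$ and $a_1=a_2$.

So $g$ is symmetric bipodal and satisfies (4). By Lemma 7 it is $B(\kappa)$, and $\kappa\to\kappa_*<0.021$. This contradicts the choice of the sequence, and proves Proposition 8(a). $\square$

## 6. Long odd cycles

To prove Proposition 8(b), consider any sequence of nonconstant minimizers $g$ with $\ell\to\infty$ and $p\le p_1$. It is enough to show that a subsequence eventually has the stated form.

We may assume that $p$ converges, that $r\to r_0\in[0,1]$, and that $g\to g_0$ in cut norm. For the limiting value of $p$, put $\psi=1-h/h(0)$. This function is increasing and strictly concave, with $\psi(0)=0$ and $\psi(1)=1$. In particular the solution $\bar r$ of $\psi(\bar r)=\frac12$ is less than $\frac12$.

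**Lemma 16.** *We have $r_0\le\bar r$ and, after relabeling, $\|g-B_{0,1}\|_2\to0$.*

*Proof.* Comparing $g$ with the constant and with $B_{0,1}$, and using semicontinuity, we get
$$\iint\psi(g_0)\ge\max\{\psi(r_0),\tfrac12\}.\tag{18}$$

By [J], $g_0$ decomposes into a set of isolated vertices and at most countably many connected components. Let $A$ be a component that is not bipartite. Let $\lambda_A$ and $-\nu_A$ be the top and bottom of its spectrum.

We claim that $\nu_A<\lambda_A$. Otherwise $-\lambda_A$ has an eigenfunction $w$. Then $|w|$ is a top eigenfunction, positive on $A$ by connectedness, and $g_0$ vanishes wherever $w(x)w(y)>0$. This would make $A$ bipartite.

Restricting $g$ to $A\times A$ and using convergence in operator norm gives
$$r^\ell\ge(\lambda_A-o(1))^\ell-(\nu_A+o(1))^{\ell-2}.$$
Hence $\lambda_A\le r_0$, and so $\iint_{A\times[0,1]}g_0\le r_0|A|$.

Let $1-c$ be the total measure of the nonbipartite components. We apply Jensen's inequality on each strip $A\times[0,1]$. On the remaining vertices $g_0$ is bipartite, so its support there has measure at most $c^2/2$. Thus
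$$\iint\psi(g_0)\le(1-c)\psi(r_0)+\tfrac12c^2.$$

By (18), $c$ is $0$ or $1$. If $c=0$, then $\bar g_0=r_0\ge\bar r$. But Corollary 10 gives $\liminf v(g)\ge r_0$, and hence keeps $\bar g-r$ bounded away from zero. So $c=1$. Then (18) forces $g_0=B_{0,1}$ up to relabeling, and $r_0\le\bar r$. Convergence in cut norm to this $\{0,1\}$-valued step function implies convergence in $L^2$. $\square$

Let $\lambda$ be the top eigenvalue of $g$, and put $M=\mu\lambda^{\ell-2}$.

**Lemma 17.** *We have $M\to\infty$ and $\ell=O(M)$. There is a partition $V_1\cup V_2$, with $|V_i|\to\frac12$, such that uniformly*
$$\int g_x=\tfrac12+o(1),\qquad\text{and}\qquad g=e^{-M+o(M)}\ \text{ on }V_1^2\cup V_2^2.$$

*Proof.* By (4), $\iint X(g)\le\mu\lambda^{\ell-1}\le M$. The left side tends to infinity by Lemma 16.

That lemma also shows that $\lambda\to\frac12$, that the least eigenvalue $-\nu$ tends to $-\frac12$, and that the other eigenvalues have squares summing to $o(1)$. Since $r_0<\frac12$, there is a $c_0>0$ with
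$$\tau(g)/\lambda^\ell\le e^{-c_0\ell}.$$
It follows that $(\nu/\lambda)^\ell\to1$. The two extreme eigenfunctions converge in $L^2$, so in operator norm
$$(g/\lambda)^{[\ell-2]}\to2B_{0,1},\qquad (g/\lambda)^{[\ell-3]}\to2B_{1,0}.\tag{19}$$

Let $f$ be a row, with averages $f_1$ and $f_2$ over the two halves of $[0,1]$. By (4) and (19),
$$M\big(f_1f_2+o(1)\big)=\int fX(f)=O(1).$$
Thus $f_1f_2\to0$, and the half on which $f$ is small contributes $\frac12h(0)-o(1)$ to $\int h(f)$. But by (5),
$$\int h(f)\le I(g)+\tfrac12L(g)=\tfrac12h(0)+o(1).$$
So $f$ is $L^2$-close to $1$ on the other half.

Every row is therefore uniformly $L^2$-close to a row of $B_{0,1}$. This defines $V_1$ and $V_2$ as in Section 4, and gives the estimate on degrees. For $x,y$ in the same class, (19) gives
$$X(g(x,y))=\mu\langle g_x,g^{[\ell-3]}g_y\rangle=M(1+o(1)).$$
Finally,
$$e^{-M+o(M)}\le L(g)=\mu\tau(g)\le Me^{-c_0\ell},$$
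which implies $\ell=O(M)$. $\square$

*Proof of Proposition 8(b).* Call a quantity *moderate* if it is at most $e^{o(M)}$ in absolute value, and *negligible* if it is at most $e^{-M+o(M)}$. The product of a moderate quantity and a negligible one is negligible.

All degrees are at most some $D=\frac12+o(1)$. Since $\ell=O(M)$, the quantity
$$\ell\mu D^\ell=\ell M\lambda^2(D/\lambda)^\ell$$
is moderate. So the kernel $\mu g^{[\ell-2]}$ is moderate everywhere.

A walk of odd length between two vertices of the same class must use an edge inside a class. Summing over the position of that edge shows that $\mu g^{[\ell-2]}$ is negligible on $V_1^2\cup V_2^2$.

Let $f$ and $f'$ be rows of two vertices in $V_1$, and let $A_i$ be the supremum of $|f-f'|$ over $V_i$. Both rows solve $f=E(\mu g^{[\ell-2]}f)$. Since $|E'|\le E$,
$$A_1\le e^{-M+o(M)}(A_1+A_2),\qquad A_2\le e^{o(M)}A_1+e^{-M+o(M)}A_2.$$
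These inequalities force $A_1=A_2=0$. The same holds for $V_2$. So $g$ has two blocks, with parameters $a_1,a_2,b,\gamma$ as in Section 5, and $b\to1$.

The value of $\mu g^{[\ell-1]}$ on $V_1^2$ is a polynomial $P(a_1,a_2,\gamma)$, and its value on $V_2^2$ is $P(a_2,a_1,-\gamma)$. Along the segment between these two points all degrees are $\frac12+o(1)$, so the partial derivatives of $P$ are moderate there. Using $|E'|\le E$ again,
$$|a_1-a_2|\le e^{-M+o(M)}\big(|a_1-a_2|+|\gamma|\big).$$

Equation (17) holds for every $\ell$. Its bracket is $h(0)+o(1)$, and $\phi'=O(M)$ between $a_1$ and $a_2$. Hence $|\gamma|=O(M)\,|a_1-a_2|$. It follows that $a_1=a_2$ and $\gamma=0$.

Therefore $g=B(\kappa)$, with $\kappa=e^{-M+o(M)}\le\ell^{-3}$. $\square$

## 7. The transition and its order parameter

We first show that symmetry breaks at a single level, whatever the values of $p$ and $\ell$. The proof adapts to $p>0$ the scaling argument used in [Z] for $p=0$; see also [Ch].

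**Lemma 18.** *There is an $r_c\in[\bar r,1)$ such that the constant is a minimizer exactly when $r\ge r_c$. It is the only minimizer when $r>r_c$.*

*Proof.* The set of levels at which the constant is a minimizer is closed in $(0,1)$, by continuity. It contains all $r$ near $1$, by Corollary 10. It omits all $r<\bar r$, by comparison with $B_{0,1}$.

Suppose that $r$ belongs to this set and that $g=r'Y$ is a nonconstant minimizer at a level $r'>r$. By Corollary 10, $\bar Y>1$. Define
$$D_r(y)=\frac{h(ry)-h(r)}r+X(r)(y-1).$$
This function and its derivative vanish at $y=1$, and $D_r''(y)=1/(y(1-pry))$. Hence $D_{r'}\ge D_r$.

The graphon $rY$ satisfies the constraint at level $r$, so
$$\iint D_{r'}(Y)\ge\iint D_r(Y)\ge X(r)(\bar Y-1)>X(r')(\bar Y-1).$$
This says that $I(g)>h(r')$, a contradiction. $\square$

*Proof of Theorems 1 and 3.* By Proposition 8, every nonconstant minimizer lies on an arc $\{B(\kappa):0<\kappa\le\kappa_0\}$. By Lemma 7, $R'>0$ on this arc. So there is at most one nonconstant minimizer at each level.

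Lemma 18 now gives the first two properties in the definition of two phases. Letting $r\uparrow r_c$ gives the third. The inverse function theorem shows that $\Phi_p$ is analytic on $(0,r_c)$, and $\Phi_p=h$ on $(r_c,1)$.

Along the arc, (4) gives $dI=-(\mu/\ell)\,d\tau$. If $B$ is the nonconstant minimizer at $r_c$, it follows that
$$r_c\Phi_p'(r_c-)=-L(B),\qquad r_c\Phi_p'(r_c+)=-r_cX(r_c).$$
The quantity $uX(u)$ is a strictly concave function of $h(u)$. Indeed, its derivative with respect to $h$ is
$$-1+\frac1{(1-pu)X(u)},$$
which increases with $u$ and so decreases with $h$. Since $I(B)=h(r_c)$, Jensen's inequality gives $L(B)<r_cX(r_c)$. Thus $\Phi_p'$ jumps at $r_c$.

Finally, Lemma 16 applied at level $r_c$, together with $r_c\ge\bar r$, shows that $r_c\to\bar r$ as $\ell\to\infty$. $\square$

Corollary 4 follows, since constants are the graphons $B_{a,a}$.

The excess edge density $\bar g-r$ is an order parameter for this transition. It vanishes for $r>r_c$, and by Corollary 10 it stays bounded away from zero as $r\uparrow r_c$. When the allowed number of cycles falls past the threshold, the conditioned graph abruptly gains edges.

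## 8. Summary

We have determined the lower tail rate and the optimal graphons in $G(n,p)$, at every level, for triangles when $p$ is a small constant and for long odd cycles when $p$ is any constant. For triangles at larger $p$, inequality (12) and its tangent version at a single point give exact answers on explicit regions.

Some restriction on $p$ is necessary in Theorem 1. As $p\to1$ we have $h_p(u)/h_p(0)\to1-u$ uniformly, so minimizers nearly maximize $\bar g$. At $r^3=\frac29$ the balanced complete tripartite graphon has $\bar g=\frac23$. An admissible $B_{a,b}$ has $d^3-(1-d)^3\le\frac29$, and so $d<0.65$.

The following questions remain open.

1. Does the triangle problem have two phases for every $p\le\frac12$? At $p=\frac12$ the minimizers are now unknown only for $r$ between $0.223$ and $0.266$.
2. Does the problem have two phases for every odd $\ell\ge5$ when $p$ is small?
3. At what value of $p$ does a third phase first appear for triangles, and what is its structure?
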